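# Exact asymptotics for double cosets, and the number of 3-manifolds of given Heegaard genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Yang and Zou showed that the double coset growth of two subgroups of second type is comparable to the growth of the ambient group. We replace this comparison by an asymptotic formula with an explicit constant, for subgroups with null limit sets in actions whose orbits equidistribute. For mapping class groups we obtain a power-saving error term. This answers their question on the handlebody group and gives an asymptotic count of closed 3-manifolds of Heegaard genus $g$. We also show that no such formula holds for general subgroups of second type.

## 1. Introduction

Let $G$ act properly by isometries on a proper geodesic space $X$ with basepoint $o$. Put $|\varphi|=d(o,\varphi o)$, $B(r)=\{\varphi\in G:|\varphi|\le r\}$ and $\mathrm{gr}_G(r)=\#B(r)$. For $H,K\le G$, let $\mathrm{gr}_{H,K}(r)$ be the number of double cosets $H\varphi K$ that meet $B(r)$.

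### Previous results

Extending work of Gitik and Rips [GR], Han, Yang and Zou proved that
$$\mathrm{gr}_{H,K}(r)\ge \delta\,\mathrm{gr}_G(r-r_0)$$
for some $\delta,r_0>0$ [HYZ, Theorems 1.1 and 1.7]. Here $G$ is non-elementary with a contracting element. The subgroups are Morse of infinite index or, more generally, of *second type*, meaning that their limit sets are proper in that of $G$.

For the mapping class group acting on Teichmüller space, this gives $\mathrm{gr}_{H,K}(r)\asymp e^{(6g-6)r}$. They deduce that the number of 3-manifolds with a genus $g$ Heegaard splitting of complexity at most $r$ is $\asymp e^{(6g-6)r}$, and that hyperbolic ones are exponentially generic [HYZ, Theorem 1.10]. They ask whether the handlebody group satisfies $\mathrm{gr}_{H,H}(r)\sim Ce^{(6g-6)r}$ for every basepoint [HYZ, Question 1.13].

Exact asymptotics are known for some related counts:

- common perpendiculars between convex sets in negative curvature [PP];
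- lattice points in Teichmüller space [ABEM], with a power saving [AH1];
- a pseudo-Anosov conjugacy class [Ho].

One-sided coset growth is related to the Hopf decomposition of the boundary action in [GKN, CGYZ]; see also [Mi2] for that decomposition in mapping class groups. To my knowledge, the estimates of [HYZ] are the best known for their problem, and their question has remained open.

### The general formula

Let $\overline X=X\cup\partial X$ be the horofunction compactification, with horofunctions normalized by $b_\xi(o)=0$. Write $\langle x,y\rangle=\frac12(d(o,x)+d(o,y)-d(x,y))$. Call $\xi\in\partial X$ a *Gromov point* if $x_n\to\xi$ and $\langle x_n,y_n\rangle\to\infty$ imply $y_n\to\xi$.

In the generality of [HYZ], even $\mathrm{gr}_G$ need not be asymptotic to an exponential. We therefore assume the following.

**(H1)** There are $c,\omega>0$ and a probability measure $\mu$ on $\partial X$ with $\frac{d\varphi_*\mu}{d\mu}(\xi)=e^{-\omega b_\xi(\varphi o)}$, such that
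$$e^{-\omega r}\sum_{\varphi\in B(r)}\mathrm{Dirac}_{(\varphi o,\varphi^{-1}o)}\longrightarrow c\,\mu\otimes\mu\quad\text{weakly on }\overline X\times\overline X .$$

**(H2)** $\mu$-almost every point is a Gromov point.

These hypotheses hold in the following two cases, provided the length spectrum is non-arithmetic.

- *$X$ is CAT($-1$) and the Bowen–Margulis measure is finite.* Then (H1) is [Ro, Théorème 4.1.1], and every boundary point is a Gromov point.
- *$X$ is a geodesically complete CAT(0) space, and $G$ is non-elementary and cocompact with a rank-one element.* Then (H1) is due to Link [Li]. Almost every point is isolated in the Tits metric [Ri], and such points are Gromov points by [Ba, II.4.11 and III.3.1].

Let $\Lambda_H$ be the set of accumulation points of $Ho$ in the boundary. Define
$$F_H=\{\xi\notin\Lambda_H: b_\xi(ho)\ge0\ \text{for all } h\in H\},\qquad \delta_H=\int_{F_H}\frac{d\mu(\xi)}{\#\{h\in H:b_\xi(ho)=0\}}. \tag{1}$$
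Thus $\delta_H$ is the measure at infinity of a Dirichlet domain for $H$, outside the limit set.

**Theorem A.** *Assume (H1) and (H2). Let $H,K\le G$. Suppose that each nontrivial torsion element of $H$ has a $\mu$-null fixed set, as is the case when $H$ is torsion-free. Then*
$$\delta_H\delta_K\le\liminf_{r\to\infty}\frac{\mathrm{gr}_{H,K}(r)}{\mathrm{gr}_G(r)}\le\limsup_{r\to\infty}\frac{\mathrm{gr}_{H,K}(r)}{\mathrm{gr}_G(r)}\le\delta_H\delta_K+\mu(\Lambda_H)+\mu(\Lambda_K).$$
*If $G$ is non-elementary with a contracting element, then $\delta_H>0$ for every subgroup of second type, and Morse subgroups of infinite index have null limit sets. When both limit sets are null,*
$$\mathrm{gr}_{H,K}(r)\sim\delta_H\delta_K\,\mathrm{gr}_G(r).$$

In the last statement, "null limit set" cannot be weakened to "second type".

**Proposition A′.** *There is an action of a free group satisfying (H1) and (H2), with subgroups $H,K$ of second type, for which $\mathrm{gr}_{H,K}(r)/\mathrm{gr}_G(r)$ does not converge.*

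### Mapping class groups

Let $G=\mathrm{Mod}(\Sigma_g)$, $g\ge2$, act on Teichmüller space, and put $\omega=6g-6$. Then $\mathrm{gr}_G(r)\sim c_ge^{\omega r}$, where $c_g$ does not depend on $o$ [ABEM, AH1]. Let $Z$ be the center of $G$. It has order 2 if $g=2$ and is trivial otherwise.

Define $\delta_H$ by (1), using the Thurston boundary $\mathcal{PMF}$, the normalized Thurston measure $\nu$ seen from $o$, and $b_\xi(x)=\frac12\log\big(\mathrm{Ext}_x(\xi)/\mathrm{Ext}_o(\xi)\big)$.

**Theorem B.** *Let $H,K\le\mathrm{Mod}(\Sigma_g)$ and $z=|Z\cap H\cap K|$.*

1. *If $\nu(\Lambda_H)=\nu(\Lambda_K)=0$, then $\delta_H\delta_K>0$ and $\mathrm{gr}_{H,K}(r)\sim z\,c_g\,\delta_H\delta_K\,e^{\omega r}$.*
2. *Suppose that each of $H,K$ lies in a handlebody group, or preserves a multicurve, or is finite or convex cocompact. Then both limit sets are null, and for some $\kappa>0$,*
$$\mathrm{gr}_{H,K}(r)=z\,c_g\,\delta_H\delta_K\,e^{\omega r}+O(e^{(\omega-\kappa)r}).$$

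Both parts follow from inequality (10) below, which is uniform over all pairs of subgroups.

Let $V$ be a handlebody with boundary $\Sigma_g$, and let $M_\varphi=V\cup_\varphi V$. As in [HYZ], the *complexity* of a manifold $M$ is $\min\{|\varphi|:M_\varphi\cong M\}$.

**Theorem C.** *There is $\kappa=\kappa(g)>0$ such that the following hold for every basepoint $o$.*

1. *The handlebody group $H$ satisfies*
$$\mathrm{gr}_{H,H}(r)=C(o)e^{\omega r}+O(e^{(\omega-\kappa)r}),\qquad C(o)=|Z|\,c_g\,\delta_H^2>0 .$$
*Moreover, $\inf_oC(o)=0$.*

2. *The number of homeomorphism types of complexity at most $r$ is*
$$C'(o)e^{\omega r}+O(e^{(\omega-\kappa)r}),$$
*with $C'(o)>0$ given by (11). The same formula counts those that are hyperbolic of Heegaard genus exactly $g$. If $o$ is fixed by an orientation-reversing mapping class of $V$, then $C'(o)=C(o)/4$.*

So the answer to [HYZ, Question 1.13] is yes for each basepoint. Unlike the lattice point constant $c_g$, however, the constant depends on the basepoint.

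## 2. The constant

This section applies in both settings, with $\mu=\nu$ in the second. It uses only the formula for $d\varphi_*\mu/d\mu$ and the cocycle identity $b_\xi(hh'o)=b_\xi(ho)+b_{h^{-1}\xi}(h'o)$. Put
$$n(\xi,\eta,s)=\#\{(h,k)\in H\times K: b_\xi(ho)+b_\eta(ko)\le s\}.$$

**Lemma 2.1.** *Suppose that $\inf_{h\in H}(b_\xi(ho)-|h|)>-\infty$ for almost every $\xi\notin\Lambda_H$, and likewise for $K$. Then*
$$\int_{\Lambda_H^c\times\Lambda_K^c}\int_0^\infty\frac{\omega e^{-\omega s}\,ds}{n(\xi,\eta,s)}\,d\mu(\xi)\,d\mu(\eta)=\delta_H\delta_K .$$
*If $\mu(\Lambda_H)<1$, then $\delta_H>0$ and $\sum_{h\in H}e^{-\omega|h|}<\infty$.*

*Proof.* Let $w_H$ be the integrand in (1), extended by zero. For almost every $\xi\notin\Lambda_H$, the function $h\mapsto b_\xi(ho)$ is proper and bounded below. By the cocycle identity, $h\mapsto w_H(h^{-1}\xi)$ is the uniform probability on its set of minimizers. In particular $\sum_hw_H(h^{-1}\xi)=1$.

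By quasi-invariance of $\mu$, it follows that $\delta_H>0$ if $\mu(\Lambda_H)<1$. Since $b_\xi(ho)\le|h|$, we also get
$$1\ge\sum_h\int w_H\,d(h_*\mu)\ge\delta_H\sum_he^{-\omega|h|}.$$

The group $H\times K$ acts on the right on $\Lambda_H^c\times\Lambda_K^c\times\mathbb R$ by
$$(\xi,\eta,s)\cdot(h,k)=\big(h^{-1}\xi,\ k^{-1}\eta,\ s-b_\xi(ho)-b_\eta(ko)\big).$$
This action preserves $n$ and the measure $\omega e^{-\omega s}\,d\mu\,d\mu\,ds$. Let $f_1=1/n$ and $f_2=w_H(\xi)w_K(\eta)$ on $\{s\ge0\}$, and let both vanish for $s<0$. The sum of the translates of either function is the indicator of $\{n\ge1\}$, almost everywhere. Hence
$$\int f_1=\int f_1\sum_\gamma f_2\circ\gamma=\int f_2\sum_\gamma f_1\circ\gamma^{-1}=\int f_2=\delta_H\delta_K .\qquad\square$$

## 3. Proofs of Theorem A and Proposition A′

**Proof of Theorem A.** If $\xi\notin\Lambda_H$ is a Gromov point and $x_j\to\xi$, then
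$$\sup_{j,\ h\in H}\langle x_j,ho\rangle<\infty, \tag{2}$$
since otherwise a sequence in $Ho$ would converge to $\xi$. As $b_\xi(ho)=|h|-2\lim_j\langle x_j,ho\rangle$, Lemma 2.1 applies.

Put $W_r(\varphi)=1/\#(H\varphi K\cap B(r))$, so that $\mathrm{gr}_{H,K}(r)=\sum_{\varphi\in B(r)}W_r(\varphi)$. Let $r_j\to\infty$, and let $\varphi_j$ be uniformly distributed in $B(r_j)$. By (H1), the law of $(\varphi_jo,\varphi_j^{-1}o,r_j-|\varphi_j|)$ converges to $\mu\otimes\mu\otimes\omega e^{-\omega s}ds$ on $\overline X^2\times[0,\infty)$. By Skorokhod's theorem we may assume that these triples converge almost surely, say to $(\xi,\eta,s)$.

Almost surely:

- $\xi$ and $\eta$ are Gromov points;
- no nontrivial torsion element of $H$ fixes $\xi$;
- $s$ is not of the form $b_\xi(ho)+b_\eta(ko)$.

We claim that if also $\xi\notin\Lambda_H$ and $\eta\notin\Lambda_K$, then $W_{r_j}(\varphi_j)=1/n(\xi,\eta,s)$ for large $j$.

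By (2) for $\eta$ and $K$, we have $|\varphi_jk|\ge|\varphi_j|+|k|-C$ for all $j$ and all $k\in K$. So $\langle\varphi_jo,\varphi_jko\rangle\ge|\varphi_j|-C/2$. Since $\xi$ is a Gromov point, $\varphi_jk_jo\to\xi$ for every sequence $k_j\in K$. Applying (2) to these sequences shows that $\langle\varphi_jko,ho\rangle$ is bounded uniformly over $h$, $k$ and large $j$. Thus, for large $j$,
$$|h^{-1}\varphi_jk|\ge|\varphi_j|+|h|+|k|-C'\qquad(h\in H,\ k\in K). \tag{3}$$
For fixed $h,k$, the convergences $\varphi_jko\to\xi$ and $\varphi_j^{-1}o\to\eta$ give
$$|h^{-1}\varphi_jk|-|\varphi_j|=\big(|h^{-1}\varphi_jk|-|\varphi_jk|\big)+\big(|\varphi_jk|-|\varphi_j|\big)\longrightarrow b_\xi(ho)+b_\eta(ko). \tag{4}$$

By (3), the groups $\{(h,k):h\varphi_j=\varphi_jk\}$ eventually lie in one finite set. If infinitely many were nontrivial, then some fixed pair $(h,k)$, with $h\ne1$ of finite order, would satisfy $h\varphi_jo=\varphi_jko$ infinitely often. This would give $h\xi=\xi$, which is excluded.

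So for large $j$ the map $(h,k)\mapsto h^{-1}\varphi_jk$ is injective. By (3), only a fixed finite set of pairs can be sent into $B(r_j)$, and (4) proves the claim. Since $0\le W_r\le1$, taking expectations and using Lemma 2.1 gives the inequalities in the theorem.

Now let $G$ be non-elementary with a contracting element. If $\mu(\Lambda_H)=1$, then $\Lambda_H$ contains the nonempty closed $G$-invariant set $\operatorname{supp}\mu$. By minimality of the limit set [HYZ, Lemma 2.22], $H$ is then not of second type. So second type implies $\mu(\Lambda_H)<1$, and hence $\delta_H>0$.

A Morse subgroup $H$ of infinite index is of second type [HYZ, Corollary 2.25], so $\sum_He^{-\omega|h|}<\infty$ by Lemma 2.1. Let $h_jo\to\xi\in\Lambda_H$. The segments $[o,h_jo]$ subconverge to a ray in a fixed neighborhood of $Ho$, along which $b_\xi$ decreases at unit speed. Hence $b_\xi(ho)\le C-|h|$ for infinitely many $h\in H$, with $C$ independent of $\xi$. Since $\int e^{-\omega b_\xi(ho)}d\mu=1$, this condition has measure at most $e^{\omega(C-|h|)}$ for each $h$. The Borel–Cantelli lemma gives $\mu(\Lambda_H)=0$. $\square$

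**Proof of Proposition A′.** Let the free group $G=\langle a,b\rangle$ act on its Cayley tree $T$ with edge lengths $1$ and $\sqrt2$, and let $K=\langle a\rangle$. Then $\mathrm{gr}_{H,K}(r)$ counts the $a$-lines in the Schreier graph of $H$ that come within distance $r$ of the root.

Let $L(r)$ be this count for $T$ itself. By Theorem A, $L(r)/\mathrm{gr}_G(r)$ has a positive limit. Let $T'$ be the branch of words beginning with $b^{-1}$. For some $\epsilon>0$ and all large $r$, it contains at least $4\epsilon L(r)$ of these lines.

We *splice* two distinct $a$-lines as follows. Choose $x$ far along the forward end of the first line and $y$ far along the backward end of the second, with $\big||x|-|y|\big|\le1$. Delete the branches beyond the edges $[x,xa]$ and $[y,ya^{-1}]$, and add an $a$-edge from $x$ to $y$.

The result is a Schreier graph in which the two lines are merged and distances to the root are unchanged. Every other line is either untouched or deleted. The operation can be repeated, always cutting off branches untouched by earlier splices. A branch at distance $R$ contains $O(e^{-\omega R}L(r))$ vertices of the $r$-ball. By cutting far enough out, we ensure that all splices together delete at most $\epsilon L(r)/2$ of the lines counted by $L(r)$, for every $r$.

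Choose radii $r_1<s_1<r_2<\cdots$ tending to infinity, as follows. Take $r_j$ so large that the number of splices made so far is less than $\epsilon L(r_j)/2$. The count at radius $r_j$ is then at least $(1-\epsilon)L(r_j)$.

Next take $s_j$ large, with $L(r_j)+1<\epsilon L(s_j)$. Splice together all lines of $T'$ whose distance from the root lies in $(r_j,s_j]$, cutting outside the $s_j$-ball. The count at radius $s_j$ is now at most $(1-3\epsilon)L(s_j)$. The count at $r_j$ is unchanged, and later stages affect neither count.

The graphs converge to the Schreier graph of a subgroup $H$ for which $\mathrm{gr}_{H,K}/L$ oscillates. No reduced word in $H$ begins with $b$, so $H$ is of second type. $\square$

## 4. Teichmüller space: the results we use

From now on $G=\mathrm{Mod}(\Sigma_g)$, and $G^\pm$ is the extended mapping class group. The kernel of the action of $G^\pm$ on $\mathcal{MF}$ is $Z$, which is also the centralizer of $G$ in $G^\pm$. We include $0$ in $\mathcal{MF}$. In §§4–5, implied constants depend only on $g$ and $o$.

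Put $\|\xi\|_x=\mathrm{Ext}_x(\xi)^{1/2}$ and $\|\xi\|=\|\xi\|_o$. Identify $\mathcal{PMF}$ with $S=\{\|\xi\|=1\}$, so that $b_\xi(x)=\log\|\xi\|_x$. The probability $\nu(E)$ is proportional to the Thurston measure of $[0,1]\cdot E$. Invariance and homogeneity of the Thurston measure give $d\varphi_*\nu/d\nu=\|\xi\|_{\varphi o}^{-\omega}$.

**Extremal length** [Ke1, GM]. We have
$$e^{d(x,y)}=\max_{\xi\neq0}\frac{\|\xi\|_x}{\|\xi\|_y},\qquad \|\xi\|_x=\max_{\|\alpha\|_x=1}i(\alpha,\xi).$$
Consequently,
$$e^{d(x,y)}=\max\{i(\alpha,\beta):\|\alpha\|_x=\|\beta\|_y=1\}. \tag{5}$$

**Geodesics** [HM, GM]. Unit area quadratic differentials correspond homeomorphically to filling pairs $q=(q^+,q^-)$ of measured foliations with $i(q^+,q^-)=1$. The underlying surface $\pi(q)$ satisfies $\|q^\pm\|_{\pi(q)}=1$. The geodesic flow is $q_s=(e^sq^+,e^{-s}q^-)$.

Each $\xi\in S$ has a unique partner $\xi^*\in S$, depending continuously on $\xi$, with $\pi(\xi,\xi^*)=o$. This determines *the ray of $\xi$*. Let $\xi_\varphi\in S$ be the point whose ray passes through $\varphi o$, chosen arbitrarily if $\varphi o=o$. Put $\eta_\varphi=\xi_{\varphi^{-1}}$.

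Almost every $\xi$ is minimal and uniquely ergodic [Ma2], so that $i(\xi,\alpha)=0$ forces $\alpha\in\mathbb R_{\ge0}\,\xi$. The fixed points of pseudo-Anosov elements also have this property, and their pairs are dense in $S\times S$.

For almost every $\xi$, the ray of $\xi$ comes within distance 1 of $Go$ at arbitrarily large times. This follows from ergodicity of the flow [Ma2] and asymptoticity of rays with a common uniquely ergodic foliation [Ma1].

**Coordinates** [FLP, LS]. In Dehn–Thurston coordinates, $\mathcal{MF}$ is a finite union of polyhedral cones of dimension $\omega$. On each cone the Thurston measure is a multiple of Lebesgue measure, and the integral multicurves are the points of a lattice. For a simple closed curve $\alpha$, the function $i(\alpha,\cdot)$ is piecewise linear.

There is a finite set $\mathcal A$ of curves whose intersection numbers embed $\mathcal{MF}$ in $\mathbb R^{\mathcal A}$. This embedding is homogeneous and piecewise linear, hence bi-Lipschitz. We use the metric $\rho(\xi,\eta)=\max_{\alpha\in\mathcal A}|i(\alpha,\xi)-i(\alpha,\eta)|$. The Lipschitz estimate of [LS] then reads
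$$|i(\beta,\xi)-i(\beta,\eta)|\le C\|\beta\|\,\rho(\xi,\eta)\qquad(\beta,\xi,\eta\in\mathcal{MF}). \tag{6}$$

We use three deeper theorems. In the first two, $\kappa_0\in(0,1)$ depends only on $g$.

**(I) Effective bisector counting** [AH1, §10; see also AH3, §3]. For nonnegative functions $\psi_1,\psi_2$ on $\mathcal{PMF}$ that are piecewise $C^1$ in Dehn–Thurston coordinates,
$$\sum_{\varphi\in B(r)}\psi_1(\xi_\varphi)\psi_2(\eta_\varphi)=c_g\,\nu(\psi_1)\nu(\psi_2)\,e^{\omega r}+O\big(\|\psi_1\|_{C^1}\|\psi_2\|_{C^1}e^{(\omega-\kappa_0)r}\big).$$

**(II) Tracking** [AH2, Theorem 1.1]. For every closed curve $\beta$ there is a set $\mathcal E_\beta\subset G$ with $\#(\mathcal E_\beta\cap B(r))=O_\beta(e^{(\omega-\kappa_0)r})$ and the following property. For every geodesic current $\alpha$ and every $\varphi\notin\mathcal E_\beta$,
$$e^{-|\varphi|}\,i(\alpha,\varphi\beta)=i(\alpha,\xi_\varphi)\,i(\beta,\eta_\varphi)+O_{\alpha,\beta}(e^{-\kappa_0|\varphi|}).$$

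**(III) Barrier-free elements** [Y, Theorem C; HYZ, Proposition 2.16]. An *$(\epsilon,f)$-barrier* of a geodesic is an element $\psi\in G$ such that $\psi o$ and $\psi fo$ both lie within $\epsilon$ of the geodesic. Let $\mathcal V_{\epsilon,M,f}$ be the set of $\varphi$ such that some geodesic between the $M$-balls about $o$ and $\varphi o$ has no such barrier. For every large $M$ there is $\epsilon>0$ such that, for every $f\in G$, the set $\mathcal V_{\epsilon,M,f}$ has exponential growth rate less than $\omega$.

## 5. An effective count of orbits

Combining (I) and (II) to count curves is Arana-Herrera's tracking method [AH3]. To count double cosets we need two further ingredients. The first is a formula for $|h^{-1}\varphi k|$ that holds for all $h,k$ at once. The second is a bound on the number of $\varphi$ with symmetries.

For $h\in G^\pm$ and a nonempty set $A\subset G^\pm$, define functions on $S$ by
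$$E_h(\xi)=e^{-|h|}\|\xi\|_{ho},\qquad u_A(\xi)=\inf_{h\in A}E_h(\xi).$$
The functions $E_h$ are due to Miyachi [Mi1]. Each is a maximum of functions $i(\alpha,\cdot)$ with $\|\alpha\|\le1$. So $E_h$ and $u_A$ take values in $[0,1]$, and they are uniformly Lipschitz by (6).

**Lemma 5.1.** *There are a constant $C_0$ and a set $\mathcal E\subset G$ with $\#(\mathcal E\cap B(r))=O(e^{(\omega-\kappa_0)r})$ such that the following holds. Let $\varphi\notin\mathcal E$ and $\epsilon_\varphi=C_0e^{-\kappa_0|\varphi|}$. Then for all $\alpha,\beta\in\mathcal{MF}$ and all $h,k\in G^\pm$,*
$$\big|e^{-|\varphi|}i(\alpha,\varphi\beta)-i(\alpha,\xi_\varphi)\,i(\beta,\eta_\varphi)\big|\le\epsilon_\varphi\|\alpha\|\|\beta\|, \tag{7}$$
$$\big|e^{|h^{-1}\varphi k|-|h|-|\varphi|-|k|}-E_h(\xi_\varphi)E_k(\eta_\varphi)\big|\le\epsilon_\varphi . \tag{8}$$

*Proof.* Let $\mathcal E=\bigcup_{\beta\in\mathcal A}\mathcal E_\beta$. The currents of hyperbolic length 1 at $o$ form a compact convex set $\mathcal C_1$. For $\beta\in\mathcal A$ and $\varphi\notin\mathcal E$, multiply the error in (II) by $e^{\kappa_0|\varphi|}$. This gives a pointwise bounded family of continuous affine functions of $\alpha\in\mathcal C_1$.

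By Baire's theorem, the family is uniformly bounded on a nonempty relatively open set. By compactness, that set contains $(1-\lambda)\alpha_0+\lambda\mathcal C_1$ for some $\alpha_0$ and some $\lambda>0$. So the family is uniformly bounded on $\mathcal C_1$.

Hyperbolic length at $o$ is comparable to $\|\cdot\|$ on $\mathcal{MF}$, and $i(\alpha,\varphi\beta)=i(\varphi^{-1}\alpha,\beta)$. Therefore
$$\rho\big(e^{-|\varphi|}\varphi^{-1}\alpha,\ i(\alpha,\xi_\varphi)\,\eta_\varphi\big)=O(\|\alpha\|e^{-\kappa_0|\varphi|})\qquad(\alpha\in\mathcal{MF}).$$
Now (6) gives (7).

By (5), $e^{|h^{-1}\varphi k|}$ is the maximum of $i(\alpha,\varphi\beta)$ over $\|\alpha\|_{ho}=\|\beta\|_{ko}=1$. On this set we have $\|\alpha\|\le e^{|h|}$ and $\|\beta\|\le e^{|k|}$, and the maximum of $i(\alpha,\xi_\varphi)i(\beta,\eta_\varphi)$ is $\|\xi_\varphi\|_{ho}\|\eta_\varphi\|_{ko}$. So (7) implies (8). $\square$

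Write $m=\nu\otimes\nu$. For $h\in G^\pm$ put
$$P_h(\xi,\eta)=\max_{\alpha,\alpha'\in\mathcal A}\big|i(\alpha,\xi)\,i(h\alpha',\eta)-i(\alpha',\xi)\,i(h\alpha,\eta)\big|.$$
On $S\times S$, this function is $O(e^{|h|})$-Lipschitz and vanishes exactly when $[\eta]=h[\xi]$.

Let $Y(L,\sigma)$ be the set of $(\xi,\eta)\in S\times S$ for which there is $h\in G^\pm$ with $e^{|h|}\le L$ such that either

- $P_h(\xi,\eta)\le\sigma$, or
- $h\notin Z$ and $P_h(\xi,\xi)\le\sigma$.

**Lemma 5.2.** *There is $p=p(g)\ge1$ such that $m(Y(L,\sigma))=O(L^p\sigma^{1/2})$ for all $L\ge1$ and $\sigma>0$.*

*Proof.* The function $P_h(\xi,\eta)$ does not vanish on any open subset of $S\times S$. We show that for $h\notin Z$, the function $P_h(\xi,\xi)$ does not vanish on any open subset of $S$.

Suppose $h$ fixes a nonempty open set $U\subset\mathcal{PMF}$ pointwise. A high power $f$ of a suitable pseudo-Anosov element maps $\mathcal A$ into $U$. Then $f^{-1}hf$ fixes every curve of $\mathcal A$, so it acts trivially on $\mathcal{MF}$. Hence $h\in Z$.

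Each function $i(h\alpha,\cdot)$ is piecewise linear and integer-valued on integral multicurves. So on each top-dimensional piece, its coefficients lie in $N^{-1}\mathbb Z$ for a fixed $N$. By (6) they are $O(L)$.

Consequently, near almost every point, each expression in the definition of $P_h(\xi,\eta)$ or $P_h(\xi,\xi)$ agrees with a quadratic form whose coefficients lie in $N^{-2}\mathbb Z$ and are $O(L)$. By the first part of the proof, in each relevant case one of these forms is nonzero. Thus, up to a null set, the cone $\{(s\xi,s'\eta):(\xi,\eta)\in Y(L,\sigma),\ 0\le s,s'\le1\}$ is covered by $O(L^p)$ sets $\{|Q|\le\sigma\}$, where $Q$ is a nonzero form of this kind in a coordinate chart.

For each $Q$ there is a direction $v=e_j$ or $v=e_j+e_l$ with $|Q(v)|\ge N^{-2}$. On every line parallel to $v$, the set $\{|Q|\le\sigma\}$ has length $O(\sigma^{1/2})$. The cone is bounded, so Fubini's theorem finishes the proof. $\square$

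Let $1\in A\subset G^\pm$. Let $\Gamma$ be a group of permutations of the set $G$, each of the form
$$\gamma(\varphi)=(h^{-1}\varphi k)^{\pm1},\qquad h,k\in A.$$
The sign is determined by $\gamma$, because inversion is not an automorphism of $G$. The pair $(h,k)$ is determined up to multiplying both entries by the same element of $Z$. So $b_\gamma(\xi,\eta)=b_\xi(ho)+b_\eta(ko)$ is well defined.

For $y\in S\times S$ and $s\in\mathbb R$, put
$$F(y,s)=\frac1{\max(1,\#\{\gamma\in\Gamma:b_\gamma(y)\le s\})},\qquad \Phi(y)=\int_0^\infty F(y,s)\,\omega e^{-\omega s}\,ds,$$
with $1/\infty=0$. Let $N_\Gamma(r)$ be the number of $\Gamma$-orbits that meet $B(r)$.

**Proposition 5.3.** *There is $\theta=\theta(g)>0$ such that, uniformly in $A$ and $\Gamma$,*
$$e^{-\omega r}N_\Gamma(r)=c_g\int\Phi\,dm+O\big(e^{-\theta r}+\nu\{u_A<e^{-\theta r}\}\big).$$

*Proof.* We may assume that $r$ is large. Put
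$$t=\tfrac12e^{-\theta r},\qquad \sigma=t^{4p+4},\qquad y_\varphi=(\xi_\varphi,\eta_\varphi).$$
Choose $\theta$ so small that $\sigma^{-2\omega-2}e^{-\kappa_0r}=O(t)$ and $t^{-4}e^{-\kappa_0r/2}=o(\sigma)$.

Call $\varphi\in B(r)$ *regular* if $\varphi\notin\mathcal E$ and $|\varphi|\ge r/2$. There are $O(te^{\omega r})$ irregular elements, and regular ones have $\epsilon_\varphi=o(t^4\sigma)$. We must estimate
$$N_\Gamma(r)=\sum_{\varphi\in B(r)}W(\varphi),\qquad W(\varphi)=\frac1{\#(\Gamma\varphi\cap B(r))}.$$

*Step 1: cells.* Choose a piecewise $C^1$ partition of unity on $S$ with $O(\sigma^{-\omega})$ members, each with support of diameter at most $\sigma$ and with $C^1$ norm $O(\sigma^{-1})$. Call the products $\chi=\psi\otimes\psi'$ of two members *cells*. For each cell and each nonincreasing $f:[0,\infty)\to[0,1]$,
$$\sum_{\varphi\in B(r)}\chi(y_\varphi)f(r-|\varphi|)=c_ge^{\omega r}m(\chi)\int_0^\infty f(s)\,\omega e^{-\omega s}ds+O(\sigma^{-2}e^{(\omega-\kappa_0)r}). \tag{9}$$
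Indeed, this is (I) when $f$ is the indicator of an initial interval, and every such $f$ is an average of these indicators. The errors in (9), summed over all cells, are $O(te^{\omega r})$.

Call a cell *good* if its support misses $Y(2t^{-2},\sigma)$ and $u_A(\xi),u_A(\eta)\ge t$ on its support. By the Lipschitz bounds, the other cells are supported in
$$\{u_A(\xi)<2t\}\ \cup\ \{u_A(\eta)<2t\}\ \cup\ Y(2t^{-2},Ct^{-2}\sigma).$$
By Lemma 5.2, this set has measure $O(t+\nu\{u_A<2t\})$. Since $W$ and $\Phi$ lie in $[0,1]$, formula (9) shows that these cells contribute to both sides only within the stated error.

*Step 2: distances.* Let $\chi$ be good and let $\varphi$ be regular with $\chi(y_\varphi)>0$. Write $y_\varphi=(\xi,\eta)$. For $h,k\in A$ we have $E_h(\xi)E_k(\eta)\ge t^2$, while $\epsilon_\varphi\le t^3$. So (8) gives $|\gamma(\varphi)|-|\varphi|=b_\gamma(y_\varphi)+O(t)$.

On $\operatorname{supp}\chi$, the function $b_\gamma$ varies by $O(\sigma/t)$. Hence
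$$\big||\gamma(\varphi)|-|\varphi|-b_\gamma(y)\big|\le Ct\qquad\text{for all }\gamma\in\Gamma,\ y\in\operatorname{supp}\chi .$$

*Step 3: such a $\varphi$ has trivial stabilizer.* Suppose $\gamma(\varphi)=\varphi$. Then (8) gives $e^{|h|+|k|}\le2t^{-2}$. Choose $\beta\in S$ with $i(\beta,\eta)=1$.

Suppose first that $\varphi=h^{-1}\varphi k$. Then $i(\alpha,\varphi\beta)=i(h\alpha,\varphi k\beta)$. Applying (7) to both sides gives
$$i(\alpha,\xi)=\lambda\, i(h\alpha,\xi)+O(\epsilon_\varphi t^{-2})\qquad(\alpha\in\mathcal A),$$
where $\lambda=i(k\beta,\eta)$ does not depend on $\alpha$. Hence $P_h(\xi,\xi)=O(\epsilon_\varphi t^{-4})\le\sigma$. Since $\chi$ is good, $h\in Z$. Then $k=h$, and $\gamma$ is the identity.

Suppose instead that $\varphi=k^{-1}\varphi^{-1}h$. Then $i(\alpha,\varphi\beta)=i(h\beta,\varphi k\alpha)$. The same argument, with $\lambda=i(h\beta,\xi)$, gives $P_k(\xi,\eta)\le\sigma$. This is impossible on a good cell.

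*Step 4: summation.* By Steps 2 and 3, for every $y\in\operatorname{supp}\chi$,
$$F(y,r-|\varphi|+Ct)\le W(\varphi)\le F(y,r-|\varphi|-Ct).$$
The function $F(y,\cdot)$ is monotone with values in $[0,1]$. So shifting it by $Ct$ changes the integral $\Phi(y)$ by $O(t)$. By (9),
$$\sum_{\varphi\in B(r)}\chi(y_\varphi)W(\varphi)=c_ge^{\omega r}m(\chi)\big(\Phi(y)+O(t)\big)+O\Big(\sigma^{-2}e^{(\omega-\kappa_0)r}+\sum_{\varphi\text{ irregular}}\chi(y_\varphi)\Big).$$
Averaging over $y$ against $\chi\,dm$ replaces $m(\chi)\Phi(y)$ by $\int\chi\Phi\,dm$. Summing over the good cells completes the proof. $\square$

## 6. Neighborhoods of limit sets

It remains to bound $\nu\{u_A<t\}$.

**Lemma 6.1.** *For $H\le G$, the set $\{u_H=0\}$ agrees with $\Lambda_H$ up to a null set.*

*Proof.* Let $\ell_x$ denote hyperbolic length. By equivariance, $\ell_{ho}\asymp\|\cdot\|_{ho}$ uniformly in $h$. Hence $E_h\asymp\ell_{ho}/\max_S\ell_{ho}$.

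If $h_jo\to\lambda\in S$ in the Thurston compactification, these normalized length functions converge to $i(\lambda,\cdot)$. Each $E_h$ is positive, so $u_H(\xi)=0$ if and only if $i(\lambda,\xi)=0$ for some $\lambda\in\Lambda_H$. For almost every $\xi$, this means $\xi\in\Lambda_H$. $\square$

Call a set $D\subset S$ *filling* if every $\xi\in S$ has positive intersection number with some element of $D$. Call it *narrow* if there are nonempty open sets $U,U'\subset\mathcal{PMF}$ such that no $G$-translate of $D$ meets both. Put $v_D(\xi)=\inf_{\alpha\in D}i(\alpha,\xi)$. This function is Lipschitz by (6).

**Lemma 6.2.** *If a subgroup $A\le G^\pm$ preserves a filling set $D$ projectively, then $u_A\ge c\,v_D$ for some $c>0$.*

*Proof.* By compactness there are finitely many $\alpha_j\in D$ with $\max_ji(\alpha_j,\cdot)\ge c\|\cdot\|$. Given $h\in A$, choose $\zeta\in S$ with $\|h^{-1}\zeta\|=e^{|h|}$. For some $j$ we have $\|h\alpha_j\|\ge i(h\alpha_j,\zeta)\ge ce^{|h|}$. Therefore
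$$\|\xi\|_{ho}\ge i(h\alpha_j,\xi)\ge\|h\alpha_j\|\,v_D(\xi)\ge ce^{|h|}v_D(\xi).\qquad\square$$

**Proposition 6.3.** *If $D$ is narrow and filling, then $\nu\{v_D<t\}=O(t^a)$ for some $a=a(D)>0$.*

*Proof.* Choose a pseudo-Anosov element $f$ with one fixed point in $U$ and the other in $U'$. Let $\tau$ be its translation length. Choose $M\ge2$ large enough for (III) and such that the axis of $f$ lies within $M-2$ of $Go$. Let $\epsilon$ be given by (III).

*Claim.* For all large $n$ the following holds. Take a geodesic segment joining, in either order, a point within $\epsilon$ of $f^{-n}o$ and a point within $\epsilon$ of $f^no$. Let $q$ be the differential at its midpoint. Then:

(a) $d(\pi(q),Go)\le M-1$;

(b) no translate of $D$ contains $\alpha,\beta$ with $i(q^+,\alpha)\le\frac1n i(q^-,\alpha)$ and $i(q^-,\beta)\le\frac1n i(q^+,\beta)$.

By symmetry, we may assume that the segment runs from $x$ near $f^{-n}o$ to $y$ near $f^no$. Its length is $2n\tau+O(1)$. Let $(\lambda^+,\lambda^-)$ be a fixed differential along the oriented axis of $f$. Then $\|q^+\|_y$ and $\|\lambda^+\|_y$ are $O(e^{-n\tau})$, while $\|\lambda^-\|_y=O(e^{n\tau})$. Hence
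$$i(q^+,\lambda^+)=O(e^{-2n\tau}),\qquad i(q^+,\lambda^-)=O(1).$$
The symmetric estimates for $q^-$ follow by using $x$.

Since $\lambda^+$ and $\lambda^-$ fill, $q^+$ and $q^-$ stay bounded as $n\to\infty$. Every subsequential limit has the form $(c_1\lambda^+,c_2\lambda^-)$, and $c_1c_2=1$ because $i(q^+,q^-)=1$. So every limit lies over the axis, which proves (a).

If (b) failed for infinitely many $n$, the corresponding $\alpha$ and $\beta$ would subconverge projectively to $\lambda^+$ and $\lambda^-$. A translate of $D$ would then meet both $U$ and $U'$. This proves the claim.

By compactness there is $c>0$ such that, for every $\xi\in S$:

- some $\beta\in D$ has $i(\xi,\beta)\ge c$;
- $i(\xi,\alpha)+i(\xi^*,\alpha)\ge c$ for all $\alpha\in S$.

Fix a large $n$. For $0<t<c/(2n)$, define $T>0$ by $e^{2T}=c/(2nt)$. Suppose $v_D(\xi)<t$, and put $q_s=(e^s\xi,e^{-s}\xi^*)$. For almost every such $\xi$, there is a first time $T'\ge T$ at which $d(\pi(q_{T'}),\varphi o)\le M-1$ for some $\varphi\in G$.

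We show that the ray of $\xi$, restricted to $[0,T']$, has no $(\epsilon,f^{2n})$-barrier. A barrier would give a subsegment to which the claim applies, after translation by an element of $G$. Its midpoint time $s$ satisfies $n\tau-O(1)\le s<T'$. By (a) and the choice of $T'$, we have $s<T$.

Choose $\alpha,\beta\in D$ with $i(\xi,\alpha)<t$ and $i(\xi,\beta)\ge c$. Then $i(\xi^*,\alpha)\ge c/2$ and $i(\xi^*,\beta)\le1$. So
$$\frac{i(q_s^+,\alpha)}{i(q_s^-,\alpha)}\le\frac{2te^{2T}}c=\frac1n,\qquad\frac{i(q_s^-,\beta)}{i(q_s^+,\beta)}\le\frac{e^{-2s}}c\le\frac1n,$$
where the last inequality holds because $n$ is large. This contradicts (b).

Thus $\varphi\in\mathcal V:=\mathcal V_{\epsilon,M,f^{2n}}$. Moreover $|\varphi|\ge T-M$ and $\|\xi\|_{\varphi o}\le e^{2M-|\varphi|}$. Since $\int\|\xi\|_{\varphi o}^{-\omega}\,d\nu=1$, the last condition has measure at most $e^{\omega(2M-|\varphi|)}$ for each $\varphi$. By (III), for some $a>0$,
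$$\nu\{v_D<t\}\le\sum_{\varphi\in\mathcal V,\ |\varphi|\ge T-M}e^{\omega(2M-|\varphi|)}=O(e^{-2aT})=O(t^a).$$
Changing $o$ changes $v_D$ and $\nu$ by bounded factors, so one exponent works for all basepoints. $\square$

Let $\mathcal D$ be the set of curves that bound disks in $V$. Let $\mathcal D_n$ be its $n$-neighborhood in the curve graph $\mathcal C$.

**Lemma 6.4.** *The following sets are narrow and filling:*

1. *$\mathcal D_n$, for $n\ge3$;*
2. *the 3-neighborhood in $\mathcal C$ of a multicurve;*
3. *the limit set of an infinite convex cocompact subgroup.*

*Proof.* Each of these sets contains a filling pair.

(1) The set $\mathcal D$ is quasiconvex in the hyperbolic graph $\mathcal C$ [MM]. By Maher and Schleimer [MS], some pseudo-Anosov element $f$ is loxodromic on the graph obtained from $\mathcal C$ by coning off all translates of $\mathcal D$.

Suppose that $\mathcal D_n$ is not narrow. Then there are curves $\alpha_j,\beta_j\in\varphi_j\mathcal D_n$ converging in $\mathcal{PMF}$ to the two fixed points of $f$. By [Kl], they also converge to the two fixed points of $f$ in $\partial\mathcal C$.

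Fix a curve $x$. There is $R$ such that, for each $l$ and all large $j$, a geodesic $[\alpha_j,\beta_j]$ passes within $R$ of both $x$ and $f^lx$. By quasiconvexity, $x$ and $f^lx$ are then at uniformly bounded distance from $\varphi_j\mathcal D$. So their distance in the coned-off graph is bounded independently of $l$. This contradicts the choice of $f$.

(2) Sequences $\alpha_j,\beta_j$ as above satisfy $d_{\mathcal C}(\alpha_j,\beta_j)\to\infty$. So every bounded set of curves is narrow.

(3) The geodesics joining distinct limit points project into one compact subset of moduli space [FM, Theorem 1.1]. The pairs of foliations whose geodesic leaves that compact set form a nonempty open subset of $\mathcal{PMF}^2$. Take $U\times U'$ inside it. $\square$

For the handlebody group, these results give a quantitative form of the theorem that its limit set is null [Ke2, Ga].

## 7. Proofs of Theorems B and C

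**Proof of Theorem B.** Apply Proposition 5.3 with $A=H\cup K$, and with $\Gamma$ the group of maps $\varphi\mapsto h^{-1}\varphi k$ for $h\in H$, $k\in K$. Each such map arises from exactly $z$ pairs. So $F(\xi,\eta,s)=z/n(\xi,\eta,s)$ for $s\ge0$.

Since $b_\xi(ho)\ge|h|+\log u_H(\xi)$, Lemma 6.1 shows that Lemma 2.1 applies. Hence
$$\int\Phi\,dm=z\,\delta_H\delta_K+O\big(\nu\{u_H=0\}+\nu\{u_K=0\}\big).$$
Therefore, for all subgroups $H$ and $K$,
$$\big|e^{-\omega r}\mathrm{gr}_{H,K}(r)-z\,c_g\,\delta_H\delta_K\big|\le C\big(e^{-\theta r}+\nu\{u_H<e^{-\theta r}\}+\nu\{u_K<e^{-\theta r}\}\big), \tag{10}$$
where $C$ depends only on $g$ and $o$.

If both limit sets are null, the right side tends to 0 by Lemma 6.1, and $\delta_H\delta_K>0$ by Lemma 2.1. This proves part 1.

In the cases of part 2, we have $\nu\{u_H<t\}=O(t^a)$ for some $a>0$, and likewise for $K$. For a finite group this holds because $u_H$ is bounded away from zero. In the other cases it follows from Lemma 6.2, Proposition 6.3 and Lemma 6.4. Now Lemma 6.1 and (10) prove part 2. $\square$

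**Proof of Theorem C(1).** The hyperelliptic involution in genus 2 extends over $V$, so $Z\le H$ in every genus. The formula is then Theorem B(2). Its exponent depends only on $\theta$ and $a(\mathcal D_3)$, hence only on $g$.

Apply Lemma 2.1 with $K$ trivial, and use $b_\xi(ho)\le|h|$. This gives
$$\delta_H\le\int_0^\infty\frac{\omega e^{-\omega s}\,ds}{\#\{h\in H:|h|\le s\}} .$$
The Dehn twist $T$ about a curve of $\mathcal D$ lies in $H$. It has infinite order, and its translation length on Teichmüller space is zero. Choose basepoints with $d(o,To)\to0$. For every $s>0$ the denominator tends to infinity, so $\delta_H\to0$ by dominated convergence. Since $c_g$ does not depend on $o$, we get $\inf_oC(o)=0$. $\square$

**Proof of Theorem C(2).** Let $H^\pm\le G^\pm$ consist of all mapping classes that extend over $V$. Let $\widehat H$ be the group of pairs $(h,k)\in H^\pm\times H^\pm$ in which $h$ and $k$ both preserve or both reverse orientation. Let $\Gamma$ consist of the maps $\varphi\mapsto(h^{-1}\varphi k)^{\pm1}$ with $(h,k)\in\widehat H$.

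A homeomorphism $M_\psi\to M_\varphi$ that matches the Heegaard surfaces restricts to homeomorphisms of the two handlebodies, possibly exchanging them. So such a homeomorphism exists exactly when $\psi\in\Gamma\varphi$.

The group $H^\pm$ preserves $D=\mathcal D_{g+1}$, which is narrow and filling. Proposition 5.3 with $A=H^\pm$, together with §6, gives
$$N_\Gamma(r)=C'(o)e^{\omega r}+O(e^{(\omega-\kappa)r}),$$
where
$$C'(o)=\frac{|Z|\,c_g}2\int_{S\times S}\int_0^\infty\frac{\omega e^{-\omega s}\,ds\ d\nu(\xi)\,d\nu(\eta)}{\#\{(h,k)\in\widehat H:b_\xi(ho)+b_\eta(ko)\le s\}} . \tag{11}$$
Since $u_{H^\pm}>0$ almost everywhere, the denominator is finite almost everywhere. So $C'(o)>0$. If an orientation-reversing element of $H^\pm$ fixes $o$, the denominator is $2n(\xi,\eta,s)$ with $K=H$. Lemma 2.1 then gives $C'(o)=C(o)/4$.

It remains to compare orbits with manifolds. The $\Gamma$-orbits meeting $B(r)$ map onto the homeomorphism types of complexity at most $r$.

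Suppose that the Hempel distance $d_{\mathcal C}(\mathcal D,\varphi\mathcal D)$ exceeds $2g$. Then $M_\varphi$ is hyperbolic, by [He] and geometrization. By [ST], it has Heegaard genus $g$, and its genus $g$ Heegaard surface is unique up to isotopy. So $\Gamma\varphi$ is the only orbit that gives $M_\varphi$. It therefore suffices to show that only $O(e^{(\omega-\kappa)r})$ elements of $B(r)$ have Hempel distance at most $2g$.

For such a $\varphi$, the sets $D$ and $\varphi D$ share a curve. So $i(\alpha,\varphi\beta)=0$ for some $\alpha,\beta\in D$. Take $t$, the cells and the regular elements from the proof of Proposition 5.3. If $\varphi$ is regular, then (7) gives
$$v_D(\xi_\varphi)\,v_D(\eta_\varphi)\le\epsilon_\varphi<t^2 .$$
So one of the two factors is less than $t$. Since $v_D$ is Lipschitz, every cell that is nonzero at $y_\varphi$ is supported in $\{v_D(\xi)<2t\}\cup\{v_D(\eta)<2t\}$.

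By (9) and Proposition 6.3, the number of such $\varphi$, including the irregular ones, is
$$O\big(e^{\omega r}(t+\nu\{v_D<2t\})\big)=O(e^{(\omega-\kappa)r}),$$
after decreasing $\kappa=\kappa(g)$ if necessary. $\square$

## References

[ABEM] J. Athreya, A. Bufetov, A. Eskin, M. Mirzakhani, *Lattice point asymptotics and volume growth on Teichmüller space*, Duke Math. J. 161 (2012).

[AH1] F. Arana-Herrera, *Effective mapping class group dynamics I: Counting lattice points in Teichmüller space*, arXiv:2010.03123.

[AH2] F. Arana-Herrera, *Effective mapping class group dynamics II: Geometric intersection numbers*, arXiv:2104.01694.

[AH3] F. Arana-Herrera, *Effective mapping class group dynamics III: Counting filling closed curves on surfaces*, arXiv:2106.11386.

[Ba] W. Ballmann, *Lectures on Spaces of Nonpositive Curvature*, Birkhäuser, 1995.

[CGYZ] I. Choi, I. Gekhtman, W. Yang, T. Zheng, *Confined subgroups in groups with contracting elements*, arXiv:2405.09070.

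[FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Thurston's Work on Surfaces*, Princeton University Press, 2012.

[FM] B. Farb, L. Mosher, *Convex cocompact subgroups of mapping class groups*, Geom. Topol. 6 (2002).

[Ga] V. Gadre, appendix to M. Lustig, Y. Moriah, *Are large distance Heegaard splittings generic?*, J. Reine Angew. Math. 670 (2012).

[GKN] R. Grigorchuk, V. Kaimanovich, T. Nagnibeda, *Ergodic properties of boundary actions and the Nielsen–Schreier theory*, Adv. Math. 230 (2012).

[GM] F. Gardiner, H. Masur, *Extremal length geometry of Teichmüller space*, Complex Variables Theory Appl. 16 (1991).

[GR] R. Gitik, E. Rips, *On growth of double cosets in hyperbolic groups*, Internat. J. Algebra Comput. 30 (2020).

[He] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).

[HM] J. Hubbard, H. Masur, *Quadratic differentials and foliations*, Acta Math. 142 (1979).

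[Ho] P. Honaryar, *A conjugacy class counting in Teichmüller space*, arXiv:2108.03775.

[HYZ] S. Han, W. Yang, Y. Zou, *Counting double cosets with application to generic 3-manifolds*, arXiv:2307.06169.

[Ke1] S. Kerckhoff, *The asymptotic geometry of Teichmüller space*, Topology 19 (1980).

[Ke2] S. Kerckhoff, *The measure of the limit set of the handlebody group*, Topology 29 (1990).

[Kl] E. Klarreich, *The boundary at infinity of the curve complex and the relative Teichmüller space*, 1999.

[Li] G. Link, *Equidistribution and counting of orbit points for discrete rank one isometry groups of Hadamard spaces*, arXiv:1808.03223.

[LS] F. Luo, R. Stong, *Dehn–Thurston coordinates for curves on surfaces*, Comm. Anal. Geom. 12 (2004).

[Ma1] H. Masur, *Uniquely ergodic quadratic differentials*, Comment. Math. Helv. 55 (1980).

[Ma2] H. Masur, *Interval exchange transformations and measured foliations*, Ann. of Math. 115 (1982).

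[Mi1] H. Miyachi, *Teichmüller rays and the Gardiner–Masur boundary of Teichmüller space*, Geom. Dedicata 137 (2008).

[Mi2] H. Miyachi, *Hopf decomposition of the actions of subgroups of the mapping class group*, arXiv:2609.10175.

[MM] H. Masur, Y. Minsky, *Quasiconvexity in the curve complex*, Contemp. Math. 355 (2004).

[MS] J. Maher, S. Schleimer, *The compression body graph has infinite diameter*, arXiv:1803.06065.

[PP] J. Parkkonen, F. Paulin, *Counting common perpendicular arcs in negative curvature*, Ergodic Theory Dynam. Systems 37 (2017).

[Ri] R. Ricks, *Flat strips, Bowen–Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces*, Ergodic Theory Dynam. Systems 37 (2017).

[Ro] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. Fr. 95 (2003).

[ST] M. Scharlemann, M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).

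[Y] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019); arXiv:1612.03648.
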